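\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}{\mathfrak}\newcommand{\bs}{\backslash}
\newcommand{\T}{\mathcal T}\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}

\title{\bf Closed Whittaker expansions and rigidity of small automorphic forms on Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

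\begin{document}
\maketitle

\begin{abstract}
We study automorphic functions with minimal or next-to-minimal Fourier support on a split simply-laced group, which may be finite-dimensional or of Kac--Moody type. We show that such a function is a sum of rational translates of its degenerate Whittaker vectors. The formula is the same for all groups, contains no integrals, and is the decomposition of the function into irreducibles under the maximal unipotent subgroup. In finite type it holds exactly for the orbits with $(\ad f)^3=0$. We also determine which spherical Whittaker vectors occur. On $E_n$ with $n\ge7$, $n\ne9$, the spherical functions with at most next-to-minimal support form a space of dimension three, although no differential equation or growth condition is imposed.
\end{abstract}

\tableofcontents

\section{Introduction}

An automorphic form $\varphi$ attached to a small nilpotent orbit has few non-zero Fourier coefficients. One may hope to rebuild it from the simplest of them, the Whittaker vectors
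\[
W_\psi(g)=\int_{N(\Q)\bs N(\A)}\varphi(ng)\overline{\psi(n)}\,dn ,
\]
where $N$ is the maximal unipotent subgroup. Miller and Sahi \cite{MS} showed that this is possible for the minimal representations of $E_6$ and $E_7$. Gustafsson, Kleinschmidt and Persson \cite{GKP} gave explicit expansions for $SL(3)$ and $SL(4)$. There a minimal form needs only characters charged on at most one simple root, and a next-to-minimal form needs in addition those charged on two orthogonal simple roots.

These theorems were extended to $SL(n)$ in \cite{AGKLP}. Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite{GGKPS2} proved them for all finite-dimensional split simply-laced groups, using their general reduction algorithm \cite{GGKPS1}. Their next-to-minimal formulas contain non-compact adelic integrals of Whittaker vectors. They also use parabolic subgroups with abelian or Heisenberg radical, which infinite-dimensional groups lack.

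The groups $E_9,E_{10},E_{11}$ are of particular interest in string theory. For their formal Eisenstein series at $s=3/2$ and $s=5/2$, Fleig and Kleinschmidt \cite{FK} found a finite constant term. Fleig, Kleinschmidt and Persson \cite{FKP} found Whittaker vectors of types $A_1$ and $2A_1$ only, and suggested that these groups have small automorphic representations. The non-abelian Fourier coefficients were left undetermined. The two values of $s$ lie outside the Godement range in which convergence is studied in \cite{CGLLM}.

We treat all these groups together. Let $G$ be the complete split Kac--Moody group of a symmetric generalised Cartan matrix, finite type included. Let $H:G(\A)\to\lie a$ be the Iwasawa projection and $\T\subset\lie a$ the interior of the Tits cone. In finite type $\T=\lie a$. We call a set $\Sigma$ of pairwise orthogonal real roots \emph{admissible} if
\[
|\Sigma|\le2\qquad\text{or}\qquad\sum_{\beta\in\Sigma}|(\alpha,\beta)|\le2\ \text{ for every root }\alpha .
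\]
An automorphic function is \emph{small} if its Fourier coefficients are supported on sums of root vectors over admissible sets. It has \emph{rank at most $r$} if only sets with $|\Sigma|\le r$ occur. The precise definitions are in section~\ref{s:setup}. In finite type, smallness means that only orbits with $(\ad f)^3=0$ contribute, and $r=1,2$ are the minimal and next-to-minimal cases (proposition~\ref{p:finite}).

Fix a generic point $S$ of the dominant chamber. For an admissible set $\Sigma$ of positive roots, let $w_\Sigma$ be the shortest Weyl element which makes the projection of $S$ to $\Sigma^\perp$ dominant. Then $w_\Sigma\Sigma$ consists of simple roots. Write $\Psi(I)$ for the characters of $N$ charged exactly on the set $I$ of simple roots, and $N_w$ for the finite-dimensional group with roots $\{\alpha>0:w\alpha<0\}$.

\begin{maintheorem}\label{t:1}
Let $\varphi$ be a small automorphic function on $G$. For $H(g)\in\T$,
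\begin{equation}\label{e:main}
\varphi(g)=\sum_{\Sigma}\Theta_\Sigma(g),\qquad
\Theta_\Sigma(g)=\sum_{\psi\in\Psi(w_\Sigma\Sigma)}\ \sum_{\gamma\in N_{w_\Sigma}(\Q)}W_\psi(w_\Sigma\gamma g),
\end{equation}
where $\Sigma$ runs over the admissible sets of positive roots, ordered by their largest height.

The terms indexed by the pairs $(\Sigma,\psi)$ are the projections of $\varphi(\,\cdot\,g)$ to distinct irreducible constituents of $L^2(N(\Q)\bs N(\A))$, and $\Theta_\Sigma$ does not depend on $S$. An automorphic function is small of rank at most $r$ if and only if it has no constituents other than these, with $|\Sigma|\le r$.
\end{maintheorem}

For $SL(4)$ the three orthogonal pairs of positive roots give sums over $\Q^0$, $\Q$ and $\Q^2$, as in \cite{GKP}. In general, collecting the $\Sigma$ by nilpotent orbit gives an orbit expansion of $\varphi$ with orthogonal, canonically defined terms. Any Fourier coefficient along a subgroup of $N$ is obtained by integrating \eqref{e:main}. In particular, imaginary roots carry no independent information.

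In indefinite type the point $w_\Sigma\gamma g$ may leave the region $H\in\T$ where the Whittaker integral is defined. Then $W_\psi$ denotes its analytic continuation along the ray $e^{\tau w_\Sigma S}w_\Sigma\gamma g$, from $\tau\gg0$ to $\tau=0$. The existence of this continuation is part of the theorem.

There is a converse. Write $P_J=L_JU_J$ for the standard parabolic whose Levi subgroup has simple roots $J$.

\begin{maintheorem}\label{t:2}
Let $r\in\{1,2\}$. For each $J$ of finite type with $|J|\le r+1$, let $\varphi_J$ be a spherical function on $U_J(\A)L_J(\Q)\bs G(\A)$ which restricts to a small automorphic form of rank at most $r$ on $L_J(\A)$. Assume that $\varphi_{J'}$ is the constant term of $\varphi_J$ along $U_{J'}$ whenever $J'\subset J$.

Then the series \eqref{e:main} over $|\Sigma|\le r$, formed with the Whittaker vectors of the $\varphi_J$, converges absolutely for $H(g)\in\T$. Its sum is the unique small automorphic function of rank at most $r$ with constant terms $\varphi_J$.
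\end{maintheorem}

On the exceptional groups, smallness forces the Whittaker vectors themselves. We use Bourbaki's labelling.

\begin{maintheorem}\label{t:3}
Let $G=E_n$ with $n\ge7$, $n\ne9$. The spherical small automorphic functions of rank at most two form a three-dimensional space. It has a basis $1,\E_{3/2},\E_{5/2}$ whose members have ranks $0,1,2$. The function $\E_s$ is the series \eqref{e:main}, with the constant term and Whittaker vectors of the formal Eisenstein series of weight $2s\Lambda_1-\rho$.

For $n=9$ the same holds with coefficients that are smooth functions of $(\delta,H(g))$, where $\delta$ is the null root.
\end{maintheorem}

\begin{remark}
For $n=7,8$ the $\E_s$ are the familiar Eisenstein series of \cite{GRS,GMV}. Kobayashi and Savin \cite{KS} proved global uniqueness theorems for automorphic representations with prescribed small local components. Theorem~\ref{t:3} instead derives the differential equations and the growth from the vanishing of Fourier coefficients.

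Theorems~\ref{t:2} and~\ref{t:3} are proved only for spherical functions over $\Q$. We do not prove meromorphic continuation of Kac--Moody Eisenstein series. In finite type, the proof of theorem~\ref{t:1} applies unchanged over any number field.
\end{remark}

The proof of theorem~\ref{t:1} in section~\ref{s:exp} combines Kirillov's orbit method for $N$ with the deformation of gradings due to Gomez, Gourevitch and Sahi \cite{GGS,GGS2}. The coadjoint orbits that appear are described in section~\ref{s:roots}. In finite type such orbits were studied by Panov and Ignatyev \cite{Pa,Ig}. Theorems~\ref{t:2} and~\ref{t:3} are proved in sections~\ref{s:conv} and~\ref{s:En}.

\section{Fourier coefficients on Kac--Moody groups}\label{s:setup}

\subsection{Automorphic functions}

We refer to \cite{Kac,Ku,Ma} for Kac--Moody algebras and groups. The invariant form identifies the real Cartan subalgebra $\lie a$ with its dual. Real roots have norm $2$ and imaginary roots have norm at most $0$. We allow extra central tori, so that Levi subgroups are included, but for $E_n$ we take the smallest simply connected realisation.

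The cone $\T$ is open, convex and stable under the Weyl group $\W$. A positive imaginary root is positive on all of $\T$. On a compact subset of $\T$ one has
\begin{equation}\label{e:tits}
(\alpha,H)\ge\epsilon\hgt\alpha-C\qquad(\alpha>0).
\end{equation}

The group $N$ is the exponential of $\lie n=\prod_{\alpha>0}\lie g_\alpha$, and $N_k$ is the part of height at least $k$. A $\Q$-subgroup is \emph{open} if it contains some $N_k$. We put $B=TN$ and $[U]=U(\Q)\bs U(\A)$.

Let $G(\A)\subset\prod_vG(\Q_v)$ be generated by $B(\A)$ and the groups $SL(2,\A)$ of the simple roots. Let $K$ be generated by the standard maximal compact subgroups of $T(\A)$ and of these $SL(2,\A)$. The set $B(\A)K$ is stable under left multiplication by the generators, so $G(\A)=B(\A)K$. The Iwasawa projection is characterised by $\|g^{-1}v_\Lambda\|=e^{-(\Lambda,H(g))}$, for the adelic norm on the integrable module with highest weight vector $v_\Lambda$. Spherical means right $K$-invariant.

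Put $\G=\{g:H(g)\in\T\}$. For a chamber $C=w^{-1}C_0$, with $C_0$ dominant, put $N_C=w^{-1}Nw$, $H_C(g)=w^{-1}H(wg)$ and $\G_C=w^{-1}\G$. In finite and affine type all the $\G_C$ coincide.

\begin{definition}\label{d:aut}
An \emph{automorphic function} is a left $G(\Q)$-invariant function $\varphi$ on $G(\Q)\G$ with the following properties for $g\in\G$.
\begin{enumerate}
\item[(i)] The function $\varphi(\,\cdot\,g)$ is continuous on $[N]$.
\item[(ii)] The average of $\varphi$ over $[N_k]$, evaluated at $bg$, is smooth in $b\in B(\R)N(\A)/N_k(\A)$ wherever it is defined.
\item[(iii)] If $G$ is not of finite or affine type, then $\int_{[U]}\varphi(ue^Yg)\overline{\psi(u)}\,du$ is real-analytic in $Y\in\T-H(g)$, for every open $U$ and every character $\psi$.
\end{enumerate}
\end{definition}

\subsection{Small automorphic functions}

Let $S\in\T$ and $m>0$. The eigenspaces $\lie g^S_m$ of $\ad S$ are finite-dimensional, and so is the centraliser $L_S$. Let $U_S$ and $U_{S,m}$ be the groups whose roots satisfy $(\alpha,S)>0$ and $(\alpha,S)\ge m$ respectively. A rational $f\in\lie g^S_{-m}$ gives a character $\psi_f(u)=\mathbf e((f,\log u))$ of $[U_{S,m}]$, where $\mathbf e$ is the standard character of $\Q\bs\A$. We set
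\[
F_{S,f}(g)=\int_{[U_{S,m}]}\varphi(ug)\overline{\psi_f(u)}\,du\qquad(g\in\G_C,\ S\in\overline C).
\]
For a real root $\beta$ fix root vectors $e_\beta\in\lie g_\beta$ and $f_\beta\in\lie g_{-\beta}$. For non-zero charges $t=(t_\beta)$ put $f_{\Sigma,t}=\sum_{\beta\in\Sigma}t_\beta f_\beta$.

\begin{definition}
The function $\varphi$ is \emph{small} if $F_{S,f}=0$ unless $f$ is $L_S(\overline\Q)$-conjugate to some $f_{\Sigma,t}$ with $\Sigma$ admissible. It has \emph{rank at most $r$} if one can always take $|\Sigma|\le r$.
\end{definition}

\begin{proposition}\label{p:finite}
In finite type, $\varphi$ is small if and only if its orbit coefficients vanish outside the orbits with $(\ad f)^3=0$. Rank at most one corresponds to the orbits $0,A_1$, and rank at most two to the orbits $0,A_1,2A_1$.
\end{proposition}

The proof is given in section~\ref{s:deform}.

\subsection{Basics of the orbit method}

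Let $U$ be open in some $N_C$, and let $\lie u^*$ be the space of continuous rational functionals on its Lie algebra. Elements of $\lie g$ define such functionals through the invariant form. A \emph{polarisation} of $\xi\in\lie u^*$ is a rational subalgebra $\lie m$ which is a maximal isotropic subspace for $\xi([\cdot,\cdot])$. One has $M\xi=\xi+\lie m^\perp$ and $\dim U\xi=2\dim\lie u/\lie m$. Orbits are closed, stabilisers are connected, and rational and geometric conjugacy agree.

We use the following results of Kirillov and Moore \cite{Mo,CG}, applied to the finite-dimensional quotients of $U$.
\begin{enumerate}
\item[(K1)] The space $L^2([U])$ is the multiplicity-free sum of irreducibles $\pi_\xi$, indexed by the orbits in $\lie u^*$. A smooth $F$ is the absolutely convergent sum of its components. Its $\pi_\xi$-component is the absolutely convergent series
\[
\sum_{\gamma\in M(\Q)\bs U(\Q)}F_{M,\xi}(\gamma u),\qquad F_{M,\xi}(u)=\int_{[M]}F(xu)\overline{\psi_\xi(x)}\,dx .
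\]
Any such series, formed from a continuous $(M,\psi_\xi)$-equivariant function and converging absolutely and locally uniformly, lies in $\pi_\xi$. For a second polarisation,
\begin{equation}\label{e:fourier}
F_{M',\xi}(u)=\int_{(M\cap M')(\A)\bs M'(\A)}F_{M,\xi}(xu)\overline{\psi_\xi(x)}\,dx .
\end{equation}
\item[(K2)] Call the set of $\xi$ with non-zero component the \emph{spectrum} of $F$. For an open $U'\subset U$, the spectra on $[U']$ of the right translates of $F$ together form the restriction to $\lie u'$ of the spectrum of $F$.
\end{enumerate}
To see (K2) one reduces to codimension one. There a suitable polarisation in $\lie u'$ either is a polarisation in $\lie u$, or has codimension one in one. In the second case one takes an ordinary Fourier series.

Let $X_C\subset\lie n_C^*$ be the union of the spectra of $\varphi(\,\cdot\,g)$ for $g\in\G_C$.

\begin{lemma}\label{l:X}
For $S\in\T$, the restriction $X_S$ of $X_C$ to $\lie u_S$ is the same for all $C$ with $S\in\overline C$.
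\end{lemma}
\begin{proof}
By (K1) and (K2), this restriction consists of those $\xi\in\lie u_S^*$ for which $\varphi_{M,\xi}$ is non-zero somewhere on $\G_C$. There is nothing more to prove in finite or affine type. Otherwise, if $\varphi_{M,\xi}(g)\ne0$, then (iii) gives arbitrarily large $\tau$ with $\varphi_{M,\xi}(e^{\tau S}g)\neq0$. For large $\tau$ the point $H_{C'}(e^{\tau S}g)=H_{C'}(g)+\tau S$ lies in $\T$.
\end{proof}

We say that $\xi\in\lie u_S^*$ \emph{begins with} $f\in\lie g^S_{-m}$ if $\xi$ and $f$ agree on $\lie u_{S,m}$. By (K2), $F_{S,f}\ne0$ exactly when some element of $X_S$ begins with $f$.

\section{Orthogonal roots and coadjoint orbits}\label{s:roots}

Let $\Sigma$ be admissible and $f=f_{\Sigma,t}$. The subalgebras $\lie{sl}(2)_\beta$, $\beta\in\Sigma$, commute. Their sum $\lie s$ contains a triple $(e,h,f)$ with $h=\sum_{\beta\in\Sigma}\beta$. The second condition in the definition of admissibility is equivalent to $(\ad f)^3=0$. In either case, every root is orthogonal to all but at most two members of $\Sigma$.

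A root $\alpha$ in the span of $\Sigma$ has $\sum_\beta(\alpha,\beta)^2=4$, so it lies in $\pm\Sigma$. The same is true of any three orthogonal real roots. We write $\sigma=\prod_{\beta\in\Sigma}s_\beta$ and $\pr=(1+\sigma)/2$, the projection to $\Sigma^\perp$. By convexity $\pr\T\subset\T$.

\subsection{Two lemmas on admissible sets}

\begin{lemma}\label{l:sign}
Let $S\in\T$ and $\Sigma=\{\beta_1,\beta_2,\dots\}$, with $(\beta_1,S)\ge(\beta_2,S)\ge\dots>0$. Let $\alpha$ be a root orthogonal to $S$ but not to $\Sigma$. For $k_1\ge k_2\ge\dots\ge0$, the number $\sum_jk_j(\alpha,\beta_j)$ is zero or has the sign of the first non-zero $(\alpha,\beta_j)$. It is non-zero if $k_1>k_2>\dots>0$.
\end{lemma}
\begin{proof}
Up to the sign of $\alpha$, the only case to consider is $(\alpha,\beta_i)=a>0$ and $(\alpha,\beta_j)=-b<0$ with $i<j$. It suffices to show $b=1$. The root $\alpha$ is real because $S\in\T$. If $b\ge2$, then $\alpha+\beta_j$ is an imaginary root, and it is positive on $S$. Its reflection $\alpha+\beta_j-a\beta_i$ is then also positive on $S$. This contradicts $(\beta_i,S)\ge(\beta_j,S)$.
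\end{proof}

\begin{lemma}\label{l:slice}
Let $S\in\T$, $m>0$ and $f=f_{\Sigma,t}\in\lie g^S_{-m}$. Assume that at most one root $\gamma\perp\Sigma$ has $(\gamma,S)=m$. Let $0\ne\eta\in\lie g^S_{-m}$ commute with $e$, and suppose that $f+\eta$ is $L_S(\overline\Q)$-conjugate to $f'=f_{\Sigma',t'}$ with $\Sigma'$ admissible. Then $\eta\in\lie g_{-\gamma}$ for a real root $\gamma\perp\Sigma$, and $\Sigma\cup\{\gamma\}$ is admissible with $|\Sigma'|$ elements.
\end{lemma}
\begin{proof}
We first show $(\ad f')^3\lie g^S_m=0$. Decompose $\lie g$ into irreducibles under $\lie s'$ and the Cartan subalgebra. On those containing the weight zero the claim is clear. The weights of any other form a rectangle of roots, possibly degenerate to a segment. If the claim failed there, the roots of $S$-degree zero would form an antidiagonal which is neither the first nor the last. These roots are real. Real roots occur only at corners, since the norm is strictly convex on the rectangle and at most $2$. So the rectangle is $2\times2$, and then $(\ad f')^3=0$ on it.

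Hence $\ad(f+\eta)^3$ kills $e$ and every $e_\beta$. Write $\eta=\sum_{k\ge0}\eta_k$ according to $h$-weights. Then
\[
0=-\ad(f+\eta)^3e=\sum_k(2+k)[\eta_k,f]-\sum_kk[\eta,\eta_k].
\]
If $k>0$ were least with $\eta_k\ne0$, the part of weight $k-2$ would be $(2+k)[\eta_k,f]\neq0$. So $\eta=\eta_0$, and $\eta$ commutes with $f$. The part of weight $-2$ in $\ad(f+\eta)^3e_\beta$ now gives $[\eta,f_\beta]=0$. The weights of $\eta$ under the $\beta\in\Sigma$ are therefore non-positive. They add up to zero, so $\eta\in\lie g_{-\gamma}$ with $\gamma\perp\Sigma$.

Both $f+\eta$ and $f$ act locally nilpotently on the module of highest weight $\rho$. They commute, so $\eta$ does too. Choose $x\in\lie g_\gamma$ with $[x,\eta]=\gamma$. If $\gamma$ were imaginary, it would be positive, and
\[
x\eta^kv_\rho=k\Big((\rho,\gamma)-\tfrac{k-1}2(\gamma,\gamma)\Big)\eta^{k-1}v_\rho
\]
would give $\eta^kv_\rho\ne0$ for all $k$. So $\gamma$ is real.

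Finally, two triples $(e_1,h_1,f'')$ and $(e_2,h_2,f'')$ satisfy $(h_1,h_1)=2(e_1,f'')=(h_1,h_2)$, and by symmetry this equals $(h_2,h_2)$. This gives $|\Sigma|+1=|\Sigma'|$. Admissibility follows, since $(\ad f')^3=0$ is invariant under conjugation.
\end{proof}

\subsection{Polarisations and wall crossing}

Let $Z\in\Sigma^\perp\cap\T$ be orthogonal to no root outside $\pm\Sigma$, and let $D$ be the chamber containing $Z+\epsilon h$. The roots of $\Sigma$ are simple for $D$, so $f$ is a character of $\lie n_D$. We say that a chamber $C$ \emph{lies over} $Z$ if its interior contains a point $S$ which is positive on $\Sigma$ and has $\pr S=Z$.

\begin{lemma}\label{l:pol}
If $C$ lies over $Z$, then $\lie m=\lie n_C\cap\lie n_D$ is a polarisation of $f$ on $\lie n_C$.
\end{lemma}
\begin{proof}
The subalgebra $\lie m$ is isotropic. A complement is spanned by the real roots in
\[
R=\{\alpha:(\alpha,S)>0>(\alpha,Z)\}.
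\]
For $\alpha\in R$ we have $(\sigma\alpha,S)=2(\alpha,Z)-(\alpha,S)<0$, so $\sigma\alpha\notin R$.

For each $\alpha\in R$ there is $\beta\in\Sigma$ with $(\alpha,\beta)>0$ such that $\beta-\alpha$ is a root of $\lie m$. Positivity on $Z$ is automatic. If some $(\alpha,\beta)\ge2$, then $\beta-\alpha$ is imaginary, so it is positive on $S$ as well. Otherwise use $(\alpha,S)<\frac12\sum_\beta(\alpha,\beta)(\beta,S)$. At most two terms are non-zero, so $(\alpha,S)<(\beta,S)$ for some $\beta$ with $(\alpha,\beta)=1$.

Now let $x=\sum_{\alpha\in R}x_\alpha e_\alpha$ with some $x_\alpha\ne0$, and choose $\beta$ as above. We claim that the term $x_\alpha t_\beta[e_\alpha,f_\beta]$ of $[x,f]$ does not cancel. The vector $e_\alpha$ generates an irreducible $\lie s$-module with highest weights $|(\alpha,\beta')|$, $\beta'\in\Sigma$. Cancellation would need a root $\alpha'=\alpha-\beta+\beta'\in R$, with $\beta'\neq\beta$, giving the same highest weights. That forces $(\alpha,\beta)=1=-(\alpha,\beta')$, so $\alpha'=\sigma\alpha\notin R$. Thus $x$ pairs non-trivially with $\lie m$.
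\end{proof}

\begin{lemma}\label{l:dist}
Let $\Sigma,\Sigma'$ be admissible sets of roots of $\lie u=\lie u_S$. If $f=f_{\Sigma,t}$ and $f'=f_{\Sigma',t'}$ are $U$-conjugate in $\lie u^*$, then $f=f'$.
\end{lemma}
\begin{proof}
The torus $T_\Sigma$ with Lie algebra $\Sigma^\perp$ fixes $f$, so it preserves the orbit. For $Y\in\Sigma^\perp$ we therefore have $[Y,f']=[x,f']$ on $\lie u$, for some $x\in\lie u$. Evaluate at $e_{\beta'}$ with $\beta'\in\Sigma'$. The right side is $(x,[f',e_{\beta'}])=0$, so $(\beta',Y)=0$. Hence $\Sigma'\subset\Sigma$, and by symmetry $\Sigma'=\Sigma$.

The $T_\Sigma$-fixed points of the orbit form one orbit under the centraliser of $T_\Sigma$ in $U$. This centraliser is the product of the root groups of $\Sigma$, and it fixes $f$ in $\lie u^*$.
\end{proof}

\begin{lemma}\label{l:wall}
Let $C_-$ and $C_+$ lie over $Z$, and let $S\in\overline C_-\cap\overline C_+$. Suppose that each root orthogonal to $S$ is non-zero on $Z$, with the same sign as on $C_+$ and the opposite sign to that on $C_-$. Put $U=U_S$ and $N_\pm=N_{C_\pm}$.
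\begin{enumerate}
\item[(a)] Restriction maps $N_+f$ bijectively onto the orbit $Uf\subset\lie u^*$.
\item[(b)] Every element of $\lie n_-^*$ with restriction in $Uf$ lies in $N_-f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polarisations of lemma~\ref{l:pol} satisfy $\lie m_-=\lie u\cap\lie m_+$ and $\lie n_+=\lie u+\lie m_+$. So $\lie m_-$ is also a polarisation on $\lie u$, and $\dim Uf=\dim N_+f$. Since orbits are closed and stabilisers are connected, (a) follows. Part (b) follows from $\lie u^\perp\subset\lie m_-^\perp$ and $f+\lie m_-^\perp=M_-f$.
\end{proof}

\section{The Whittaker expansion and Theorem~\ref{t:1}}\label{s:exp}

\subsection{Deforming the grading}\label{s:deform}

Let $(e,h,f)$ be zero or an $\ad$-integrable triple with $h$ in the Cartan subalgebra, and let $Z\in\lie a$ commute with it. Consider a segment $S_m=Z+\frac m2h$ in $\T$, along which $m$ decreases to $0$. Call $m>0$ \emph{critical} if some root has $(\alpha,S_m)\in\{0,m\}$ without this holding identically. There are finitely many critical values by \eqref{e:tits}. Between them the groups $U_{S_m}$ and $U_{S_m,m}$ do not change.

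\begin{lemma}\label{l:step}
Suppose that $\xi\in X_{S_{m+\epsilon}}$ begins with $f$. After conjugation by $U_{S_{m+\epsilon}}(\Q)$, its restriction in $X_{S_m}$ begins with $f+\eta$, where $[e,\eta]=0$.
\end{lemma}
\begin{proof}
The restriction begins with $f+\eta$, where $\eta$ has $h$-weights $k>-2$. By $\lie{sl}(2)$-theory, its part of weight $k$ is $[f,x]$ plus a vector killed by $e$. Here $x\in\lie l_{S_m}$ has weight $k+2>0$, so $x\in\lie u_{S_{m+\epsilon}}$. Conjugating by $\exp x$ removes $[f,x]$ and otherwise changes only higher weights. Proceed by increasing $k$.
\end{proof}

If $\eta=0$, lemma~\ref{l:X} extends this restriction to an element of $X_{S_{m-\epsilon}}$. Any such extension again begins with $f$.

\begin{proof}[\textbf{Proof of Proposition~\ref{p:finite}}]
Orbit coefficients are among the $F_{S,f}$, which gives one direction. For the other, let $\mathcal N$ be the closed union of orbits in question.

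Suppose $F_{S,f}\ne0$ with $f\notin\mathcal N$, and choose $f$ with orbit of largest dimension. After conjugating by $L_S(\Q)$ we may write $S=Z+\frac m2h$ as above. In lemma~\ref{l:step} the element $f+\eta$ lies in the Slodowy slice at $f$. If $\eta\neq0$, its orbit is larger and has $f$ in its closure, so it also lies outside $\mathcal N$. Hence $\eta=0$ at every step, and $F_{S_m,f}\ne0$ for small $m$. This is a degenerate Whittaker--Fourier coefficient with nilpotent element $f$ in the sense of \cite{GGS}. By \cite[Theorem~C]{GGS}, its non-vanishing implies that of the orbit coefficient of $f$, a contradiction.

It remains to consider $f\in\mathcal N$. Take a maximal torus of the centraliser of the triple whose Lie algebra contains $Z$. It centralises a minimal Levi subalgebra containing $f$, and this is of type $kA_1$ because $(\ad f)^3=0$ \cite{CM}. So $f$ is a sum of $k$ orthogonal root vectors for a Cartan subalgebra containing $S$. All such Cartan subalgebras are $L_S(\overline\Q)$-conjugate.
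\end{proof}

\subsection{The spectrum of a small function}

Take $S\in C_0$ with algebraically independent coordinates. Distinct roots then have distinct values on $S$. For every admissible $\Sigma$, the point $Z=\pr S$ is orthogonal to no root outside $\pm\Sigma$, and $D=w_\Sigma^{-1}C_0$.

The segment from $S$ to $Z$ crosses one wall at a time. Indeed, a simultaneous crossing of $\alpha\neq\alpha'$ would give the polynomial identity $(\pr\alpha)\,\alpha'=(\pr\alpha')\,\alpha$. This forces $\pr\alpha\in\{0,\alpha\}$, and such a root is not crossed.

\begin{proposition}\label{p:spec}
If $\varphi$ is small of rank at most $r$, every $\xi\in X_{C_0}$ is $N(\Q)$-conjugate to some $f_{\Sigma,t}$, with $\Sigma$ an admissible set of at most $r$ positive roots.
\end{proposition}
\begin{proof}
Start with $\Sigma=\emptyset$, $f=0$, $S_m=S$ and $m$ large. Let $m$ decrease, and apply lemma~\ref{l:step} at each critical value.

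If $\eta\ne0$, then $F_{S_m,f+\eta}\ne0$. Lemma~\ref{l:slice} applies, because $(\gamma,S_m)=(\gamma,S)$ for $\gamma\perp\Sigma$. We add $\gamma$ to $\Sigma$ and replace $f$ by $f+\eta$. This changes $Z$ and $h$ but not $S_m$. In either case we extend to $X_{S_{m-\epsilon}}$ and continue.

In terms of the final $\Sigma$, the path followed is
\[
S_m=S-\tfrac12\sum_{\beta\in\Sigma}\max\{(\beta,S)-m,0\}\,\beta .
\]
For small $m$ it lies in $D$, and every positive root of $D$ outside $\Sigma$ has degree greater than $m$. The final functional is therefore exactly $f=f_{\Sigma,t}$.

Now retrace the path. All its chambers lie over the final $Z$. At a critical value, the vectors $S_{m+\epsilon}-S_m$, $S_m-S_{m-\epsilon}$ and $S_m-Z$ are all combinations of the kind in lemma~\ref{l:sign}. A root orthogonal to $S_m$ is non-zero on each of them, so it has the same sign on all three. Thus lemma~\ref{l:wall} applies with $S_{m\pm\epsilon}\in C_\mp$. It shows that if the functional after the step is conjugate to $f$, then so is the one before. Hence $\xi\in N(\Q)f$.
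\end{proof}

By Weyl conjugation the same statement holds for every chamber.

\begin{proposition}\label{p:whit}
Let $\varphi$ be small, $f=f_{\Sigma,t}$, $w=w_\Sigma$ and $M=N\cap N_D$. Let $C_0,\dots,C_\ell=D$ be the chambers met by the segment from $S$ to $Z$. On $\bigcap_j\G_{C_j}$ we have $\varphi_{M,f}(g)=W_\psi(wg)$, where $\psi=\psi_{wf}$.
\end{proposition}
\begin{proof}
Consider one crossing, from $C_-$ to $C_+$, at which the root $\alpha$ becomes negative. Then $\lie m_+=\lie m_-\oplus\lie g_{-\alpha}$. Expand $\varphi_{M_-,f}$ in a Fourier series along $\lie g_{-\alpha}$ on $\G_{C_+}$. It suffices to show that only the constant term $\varphi_{M_+,f}$ survives. By (K2), we must show that any $\xi\in X_{C_+}$ which agrees with $f$ on $\lie m_-$ agrees with it on $\lie m_+$.

On $\lie u=\lie n_-\cap\lie n_+$ we have $\xi=xf$ for some $x\in M_-(\Q)$. By proposition~\ref{p:spec}, $\xi$ is $N_+$-conjugate to some $f'=f_{\Sigma',t'}$. Lemma~\ref{l:wall}(a) puts the restriction of $f'$ in $Uf$, so $f'=f$ on $\lie u$ by lemma~\ref{l:dist}. The root $\alpha$ is not orthogonal to $\Sigma$, so $-\alpha\notin\Sigma'$ and $f'=f$.

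Thus $\xi$ and $xf$ both lie in $N_+f$, and they have the same restriction. They are equal by lemma~\ref{l:wall}(a). Since $x\in M_+$, they agree with $f$ on $\lie m_+$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:1}}]
The averages of $\varphi$ over $[N_k]$ tend to $\varphi$ uniformly on $N(\A)g$. By (K1) and proposition~\ref{p:spec}, each is the sum of the components for those $f_{\Sigma,t}$ whose roots have height less than $k$. These components are distinct by lemma~\ref{l:dist}.

Compute them with the polarisation of lemma~\ref{l:pol}. The group $N_w(\Q)$ represents $M(\Q)\bs N(\Q)$, so proposition~\ref{p:whit} gives \eqref{e:main}. In indefinite type, that proposition applies at $e^{\tau S}\gamma g$ for large $\tau$. Its left side is analytic for $\tau\ge0$, which provides the continuation.

Conversely, suppose that $X_{C_0}$ consists of conjugates of such $f_{\Sigma,t}$, and let $S'\in\T$ be dominant. If a conjugate of $f_{\Sigma,t}$ is non-zero on $\lie u_{S'}$, its part of highest $S'$-degree is an $L_{S'}$-conjugate of a subsum of $f_{\Sigma,t}$. So $\varphi$ is small of the stated rank.
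\end{proof}

\section{Prescribed Whittaker vectors and Theorem~\ref{t:2}}\label{s:conv}

Let the $\varphi_J$ be as in theorem~\ref{t:2}. Their Whittaker vectors are defined on all of $G(\A)$.

\subsection{Convergence}

Let $I$ be a set of at most $r$ orthogonal simple roots, and put $y_i=e^{(\alpha_i,H)}$. Up to $T(\Q)$, which permutes $\Psi(I)$, any $g$ has the form $ne^Hk$. By the theory of Maass forms on $SL(2)^I$, the vector $W_\psi(g)$ vanishes unless the charges $t_i$ are integers. It is then a finite sum of terms
\[
\psi(n)\,a(t)\,p(H)\prod_{i\in I}\partial_\nu^{k_i}K_{\nu_i}(2\pi|t_i|y_i),
\]
with $p$ an exponential polynomial and $a$ of polynomial growth. Hence
\begin{equation}\label{e:bessel}
\sum_{\psi\in\Psi(I)}|W_\psi(g)|\le C\exp\Big(C\|H(g)\|-\sum_{i\in I}y_i\Big).
\end{equation}
This bound survives complex perturbations of $H$ by $O(\epsilon)$ and of the real simple root coordinates $x_i$ of $n$ by $O(\epsilon y_i)$.

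\begin{lemma}\label{l:conv}
Each $\Theta_\Sigma$ converges absolutely on $G(\A)$. It is smooth along $N(\A)$ and real-analytic along $B(\R)$. For $H(g)$ in a compact subset of $\T$, the sum of the absolute values of its terms is at most $Ce^{-d}$, where $d=\sum_{\beta\in\Sigma}\hgt\beta$.
\end{lemma}
\begin{proof}
Let $\Sigma\neq\emptyset$, and let $\gamma_1,\dots,\gamma_\ell$ be the roots crossed from $S$ to $Z$, in order. They are inverted by $\sigma$, and $\rho-\sigma\rho=\sum_\beta(\hgt\beta)\beta$. So $\ell\le\sum_k\hgt\gamma_k\le d^2$, and $w$ has operator norm $O(d^2)$.

Write $\gamma=x_{\gamma_\ell}(q_\ell)\cdots x_{\gamma_1}(q_1)$ and $H_k=H_{C_k}(x_{\gamma_k}(q_k)\cdots x_{\gamma_1}(q_1)g)$. A calculation in $SL(2)$, as in \cite[Lemma~4.1]{CGLLM}, gives
\[
H_k=H_{k-1}+z_k\gamma_k,\qquad z_k\ge0,\qquad\sum_{q_k\in\Q}e^{-3z_k}\le C\big(1+e^{(\gamma_k,H_{k-1})}\big).
\]
Explicitly, $e^{2z_k}=a^2+(ax+b)^2/y^2$ with $y=e^{(\gamma_k,H_{k-1})}$ and some real $x$, where $(a,b)$ runs over coprime pairs with $a\ge1$.

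Put $z=\sum_kz_k$. Both $(\gamma_k,H_{k-1})$ and $H(w\gamma g)=wH_\ell$ are $O(d^4(1+z))$. The weights
\[
\prod_k\frac{e^{-3z_k}}{C(1+e^{(\gamma_k,H_{k-1})})}
\]
sum over $\gamma$ to at most one, and each is at least $\exp(-C'd^6(1+z))$.

Let $\kappa=\beta_1$ if $|\Sigma|=1$. Otherwise let $\kappa=2\beta_1+\beta_2$, where $(\beta_1,S)>(\beta_2,S)$. Lemma~\ref{l:sign} at the $k$-th crossing gives $(\kappa,\gamma_k)\ge1$. So $(\kappa,H_\ell)\ge(\kappa,H(g))+z$. By \eqref{e:tits}, some $y_i(w\gamma g)$ is at least $c\,e^{(\epsilon d+z)/3}$. By \eqref{e:bessel} the whole sum is at most
\[
\sup_{z\ge0}\exp\big(Cd^6(1+z)-c\,e^{(\epsilon d+z)/3}\big)\le C'e^{-d}.
\]
For fixed $\Sigma$, the same argument with $\epsilon=0$ gives convergence for all $g$.

For regularity, fix $\Sigma$ and $g$, and consider $w\gamma ubg$ with $u\in N(\A)$ and $b\in B(\R)$. Its real coordinates $H$ and $x_i$ are read off from the Gram matrices of the vectors $(w\gamma ubg)^{-1}v$, for $v=v_\Lambda$ and $v=f_{\alpha_i}v_{\Lambda_i}$. These are restrictions of the quadratic form $\|g^{-1}b^{-1}\cdot\|^2$ on a finite-dimensional $B$-module that depends only on $w$. For complex $b$ near $1$, this form changes by a small relative error $\epsilon$. So $H$ changes by $O(\epsilon)$ and $x_i$ by $O(\epsilon y_i)$, uniformly in $\gamma$ and $u$. The series therefore converges normally for such $b$. Local constancy at the finite places follows from $K$-invariance.
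\end{proof}

There are polynomially many $\Sigma$ with a given $d$. So $\varphi=\sum_\Sigma\Theta_\Sigma$ converges uniformly over compact subsets of $\T$. By (K1), the spectrum of $\Theta_\Sigma$ consists of conjugates of the $f_{\Sigma,t}$. Only finitely many $\Sigma$ therefore contribute to a Fourier coefficient along an open subgroup. Thus $\varphi$ satisfies (i)--(iii) of definition~\ref{d:aut}.

\subsection{Automorphy}

\begin{lemma}\label{l:indep}
The function $\Theta_\Sigma$ does not depend on the generic $S\in C_0$.
\end{lemma}
\begin{proof}
It depends only on $D$. Since $\pr C_0$ is convex, it suffices to compare the two sides of a point $Z_0=\pr S_0$, with $S_0\in C_0$, which lies on a single wall of $\Sigma^\perp$. Then $L_{Z_0}$ has semisimple rank $|\Sigma|+1$. Let $C$ be the chamber containing $Z_0+\epsilon S_0$. For either choice of $D$,
\[
N\cap N_D\subset N\cap N_C,\qquad (N\cap N_D)\bs(N\cap N_C)=(N_C\cap N_D)\bs N_C .
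\]
Sum first over this quotient and over $\psi$. The result is the term $\Theta_\Sigma$ of theorem~\ref{t:1} for the group $L_{Z_0}$ and a Weyl translate of some $\varphi_J$. By that theorem it does not depend on $D$. The remaining sum, over $(N\cap N_C)\bs N$, does not involve $D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:2}}]
Each $\Theta_\Sigma$ is left $B(\Q)$-invariant. Fix a simple root $\alpha$, with reflection $s$ and minimal parabolic $P_\alpha$. By lemma~\ref{l:indep} we may compute each $\Theta_\Sigma$ with $S$ close to a generic point $S_0$ of the face $\alpha^\perp\cap\overline C_0$. Put $Z_0=\pr S_0$. We arrange the $\Theta_\Sigma$ in $P_\alpha(\Q)$-invariant pairs.

Suppose that $\alpha\notin\Sigma$ and $\alpha\not\perp\Sigma$. Then $s\Sigma\ne\Sigma$, and $Z_0$ is orthogonal only to $\pm\Sigma$. Exchanging $\Sigma$ and $s\Sigma$ if necessary, assume $(\alpha,Z_0)>0$. Then $w_{s\Sigma}=w_\Sigma s$ is longer than $w_\Sigma$, and $\Theta_{s\Sigma}(g)=\sum_{q\in\Q}\Theta_\Sigma(sx_\alpha(q)g)$. Hence
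\[
\Theta_\Sigma(g)+\Theta_{s\Sigma}(g)=\sum_{\gamma\in B(\Q)\bs P_\alpha(\Q)}\Theta_\Sigma(\gamma g).
\]

Suppose that $\alpha\perp\Sigma$. Pair $\Sigma$ with $\Sigma\cup\{\alpha\}$, whose term is zero if $|\Sigma|=r$. The roots orthogonal to $Z_0$ are $\pm\Sigma$ and $\pm\alpha$, so both sets have the same $w$. The roots of $N_w$ are those positive on $S_0$ and negative on $Z_0$. Therefore $SL(2)_\alpha$ normalises $N_w$. Put $J=w\Sigma\cup\{w\alpha\}$. For fixed charges on $w\Sigma$, the sum of $W_\psi$ over all charges on $w\alpha$ is a Fourier coefficient of $\varphi_J$ along the root groups of $w\Sigma$. It is invariant under $SL(2,\Q)_{w\alpha}$. So this pair is invariant too.

For open $U\subset N$, let $\varphi_U$ be the sum of the averages of the $\Theta_\Sigma$ over $[U]$. This is a finite sum, defined on all of $G(\A)$. The pairing gives $\varphi_{pUp^{-1}}(pg)=\varphi_U(g)$ for $p\in P_\alpha(\Q)$ and small $U$. The groups $P_\alpha(\Q)$ generate $G(\Q)$, so this holds for any $p\in G(\Q)$ once $U$ is small enough. If $g$ and $pg$ lie in $\G$, shrinking $U$ gives $\varphi(pg)=\varphi(g)$.

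Thus $\varphi$ extends to an automorphic function. It is small of rank at most $r$ by the last part of theorem~\ref{t:1}. Averaging over $[U_J]$ keeps exactly those $\Sigma$ that consist of roots of $L_J$. The corresponding terms sum to $\varphi_J$, by theorem~\ref{t:1} for $L_J$. Uniqueness follows from \eqref{e:main}.
\end{proof}

\section{The groups $E_n$ and Theorem~\ref{t:3}}\label{s:En}

Let $n\ge7$, $r\in\{1,2\}$, $s_0=r+\frac12$ and $\lambda_s=2s\Lambda_1-\rho$. Put $I=\{\alpha_1\}$ for $r=1$ and $I=\{\alpha_1,\alpha_2\}$ for $r=2$.

\subsection{The functions $\E_{3/2}$ and $\E_{5/2}$}

With $\zeta^*$ the completed zeta function, the terms of Langlands' constant term formula are
\[
T_w(\lambda)=c_w(\lambda)e^{(w\lambda+\rho,H)},\qquad c_w(\lambda)=\prod_{\alpha>0,\ w\alpha<0}\frac{\zeta^*((\lambda,\alpha))}{\zeta^*((\lambda,\alpha)+1)} .
\]
They satisfy $T_{ww'}(\lambda)=c_{w'}(\lambda)T_w(w'\lambda)$. Among integer arguments, a factor of $c_w$ has a simple pole at $1$, a simple zero at $-1$, and no other zeros or poles. At $0$ it equals $-1$.

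Let $\mathcal P$ be the set of $w$ for which $c_w(\lambda_s)$ does not tend to zero as $s\to s_0$. The next lemma proves for all $n$ the collapse found for $n\le11$ in \cite{FK,FKP}.

\begin{lemma}\label{l:P}
The set $\mathcal P$ is finite, and $\sum_{w\in\mathcal P}T_w(\lambda_s)$ is holomorphic at $s_0$. The left descents of any $w\in\mathcal P$ are at most $r$ orthogonal roots. Exactly one $w\in\mathcal P$ has descent set $I$. For it, $c_w(\lambda_s)$ is finite at $s_0$, and $w\lambda_{s_0}$ pairs with $I$ to give $-2$ if $r=1$ and $(2,3)$ if $r=2$.
\end{lemma}
\begin{proof}
Record a weight as $(x_0;x_1,\dots,x_n)$. Its pairings with $\alpha_1,\alpha_3,\dots,\alpha_n$ are $x_1-x_2,\dots,x_{n-1}-x_n$, and the corresponding reflections are transpositions. Its pairing with $\alpha_2$ is $x_0-x_1-x_2-x_3$, and $s_2$ adds this number to $x_0,\dots,x_3$. Then
\[
\Lambda_1=(1;1,0,\dots,0),\qquad\lambda_s=(5+2s;1+2s,2,3,\dots,n).
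\]

For $r=1$ put $w_*=s_3s_1$, and for $r=2$ put $w_*=s_2s_5s_4s_3s_1$. Then $\mu=w_*\lambda_{s_0}$ pairs with the simple roots as $\Lambda_4-\rho$ or $\Lambda_4+\Lambda_6-\rho$ does. The roots inverted by $w_*$ pair with $\lambda_{s_0}$ to give $2,1$ or $4,3,2,1,1$. Since $\mu$ is antidominant, exactly $r$ positive roots pair with $\lambda_{s_0}$ to give $1$, and every $T_w$ is holomorphic at $\mu$.

Let $\W_0$ be $\langle s_4\rangle$ or $\langle s_4,s_6\rangle$. The sum $\sum_{u\in\W_0}T_{wu}$ vanishes on the $r$ reflecting hyperplanes of $\W_0$. This cancels the pole of order $r$ of $c_{w_*}(\lambda_s)$. So the sum of the terms over each coset $w\W_0w_*$ is holomorphic at $s_0$.

The factor $c_w(\lambda_s)$ vanishes identically unless $w$ is the shortest element with the given value of $w\Lambda_1$. Such elements are built from $1$ by steps $w\to s_iw$ with $(w\Lambda_1,\alpha_i)>0$. A step raises the order of vanishing by one if $(w\lambda_{s_0},\alpha_i)=-1$. It lowers it by one if this pairing is $1$, and otherwise keeps it. Once all $r$ poles have occurred and the order is positive, it stays positive. We list the $w\Lambda_1$ reached before that point, according to their first entry.

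\emph{First entry $1$.} There is a single $1$ in any of the $n$ positions. All these elements lie in $\mathcal P$ and have at most one descent. The descent $\alpha_1$ occurs only for $w=s_1$, with order $0$ and pairing $1-2s_0$.

For $r=1$ the only further element is $(2;1,1,1,1,0,\dots)$, with order $0$ and descent $\alpha_2$. Every other step leads to order $1$. From now on let $r=2$.

\emph{First entry $2$.} The remaining entries are four $1$'s and $n-4$ zeros. The lowest such element has $w\lambda_{s_0}=(11;3,4,5,6,5,6,7,\dots)$ and order $-1$. The others arise by moving the leading entries $6,5,4,3$ to the right by $p_1\ge p_2\ge p_3\ge p_4$ places. With $[\,\cdot\,]$ the indicator of a condition, the order is
\[
-1-[p_1\ge1]+[p_1\ge3]+[p_2\ge2]+[p_3\ge1].
\]
So $w\in\mathcal P$ unless the partition $p$ contains $(3,2,1)$. Descents other than $\alpha_2$ are the patterns $01$ in $w\Lambda_1$. They are orthogonal, and three of them would force $p\supset(3,2,1)$. The root $\alpha_2$ is a descent only if the word begins with $111$. There is then at most one other descent, and it is some $\alpha_k$ with $k\ge5$.

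\emph{First entry $3$.} A further step $s_2$ needs $p_3\ge2$, so $p_1=p_2=p_3=2$, and its pairing is $-3$. The lowest element obtained has order $0$, with
\[
w\Lambda_1=(3;2,1,1,1,1,1,0,\dots),\qquad w\lambda_{s_0}=(8;0,2,3,4,5,6,7,\dots).
\]
The entry $2$ of $w\Lambda_1$ can move to any position $q$ without changing the order. As soon as a $1$ passes a $0$, the order becomes $1$. No step $s_2$ is available before that, so the list ends here. The descents are the transposition $(q-1,q)$ if $q\geq2$, and $\alpha_2$ if $q\le3$. The set $\{\alpha_1,\alpha_2\}$ occurs only for $q=2$, where $w\lambda_{s_0}=(8;2,0,3,\dots)$.
\end{proof}

For $J$ of finite type, let $E^J(\lambda,g)$ be the Borel Eisenstein series of $L_J$. Define
\[
\varphi_J(g)=\lim_{s\to s_0}\sum_wc_w(\lambda_s)E^J(w\lambda_s,g),
\]
where $w$ runs over the shortest elements of the cosets $\W_Jw$ that meet $\mathcal P$. Each summand is defined for generic $s$. Indeed, for a positive root $\alpha$ of $L_J$, the number $(w\lambda_s,\alpha)$ is either non-constant or a negative integer.

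The sum is concentrated on the Borel subgroup, and an automorphic form with this property is determined by its Borel constant term \cite[I.3.7, IV.1.9]{MW}. That constant term is $\sum_{w\in\mathcal P}T_w(\lambda_s)+O(s-s_0)$. By lemma~\ref{l:P} the limit exists, and the $\varphi_J$ are compatible with taking constant terms.

For $\psi\in\Psi(J)$, the summand has Whittaker vector $c_w(\lambda_s)\mathcal J_\psi(w\lambda_s)$. Here the Jacquet integral $\mathcal J_\psi(\lambda)$ is an entire function divided by $\prod_\alpha\zeta^*(1+(\lambda,\alpha))$, so it is holomorphic at real $\lambda$. By the functional equation we may replace $w$ by the longest element of its coset. All of $J$ consists of descents of that element. By lemma~\ref{l:P}, $W_\psi=0$ unless $J$ consists of at most $r$ orthogonal roots.

For $|J|\le3$ the factors of $L_J$ are of type $A$. There every maximal orbit with a non-zero coefficient supports a non-zero Whittaker vector \cite[Theorem~B and \S1.2]{GGKPS1}. So $\varphi_J$ is small of rank at most $r$, and theorem~\ref{t:2} produces $\E_{s_0}$.

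For $J=I$ a single coset contributes. The corresponding $W_\psi$ are non-zero, and are built from the Bessel functions $K_{\nu_i/2}$ with
\begin{equation}\label{e:nu}
\nu_1=2,\qquad\nu_2=3 .
\end{equation}

\subsection{Rigidity}

Now let $\varphi$ be any spherical small function of rank at most $r$.

\begin{lemma}\label{l:torus}
There is a linear form $\chi$ on the part of $I^\perp$ spanned by roots, independent of $\varphi$, such that $W_\psi(e^Yg)=e^{\chi(Y)}W_\psi(g)$ for $\psi\in\Psi(I)$. This subspace has dimension $n-r$. If these $W_\psi$ all vanish, then $\varphi$ has rank at most $r-1$.
\end{lemma}
\begin{proof}
Take $\Sigma=I$ and $f=f_{I,t}$. Consider the coefficients $\varphi_{N_D,f}$ for all chambers $D$ in which $I$ is simple. These chambers correspond to the regions of $I^\perp\cap\T$. Let $D,D'$ be separated by one wall.

If the wall is given by a root $\alpha\perp I$, then $D'=s_\alpha D$. Whittaker vectors with $r+1$ charges vanish, so both coefficients equal the one along $N_D\cap N_{D'}$. It is killed by the left derivatives along $e_\alpha$ and $f_\alpha$, hence by the one along $\alpha\in\lie a$.

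Otherwise, add to a generic point of the wall a small generic positive combination of $I$. This gives a point in the interior of a chamber which lies over points of both regions. By proposition~\ref{p:whit}, the two coefficients are related by \eqref{e:fourier}.

In both cases, one coefficient vanishes if the other does. Also, if one is an eigenfunction of $Y\in I^\perp$, then so is the other, with a shift of eigenvalue that depends only on the root system. In indefinite type these statements extend to the full domains by (iii).

Every real root $\alpha\perp I$ gives a wall of the first kind. So $\varphi_{N,f}$ is an eigenfunction of $\alpha$, with an eigenvalue independent of $\varphi$. The roots of $E_7$ orthogonal to $I$ form $D_6$ or $D_4+A_1$. Together with $\alpha_8,\dots,\alpha_n$ they span a space of dimension $n-r$.

Finally, all sets of $r$ orthogonal simple roots of $E_n$ are $\W$-conjugate, as one sees by sliding them along the diagram. So if $W_\psi=0$ for $\psi\in\Psi(I)$, all Whittaker vectors with $r$ charges vanish. Theorem~\ref{t:1} gives the last claim.
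\end{proof}

Let $\Omega_i$ be the Casimir operator of $SL(2)_{\alpha_i}$, normalised to have eigenvalue $\nu^2$ on $y_i^{(1+\nu)/2}$.

\begin{lemma}\label{l:cas}
For $\psi\in\Psi(I)$ and $\alpha_i\in I$, we have $\Omega_iW_\psi=\nu_i^2W_\psi$, with $\nu_i$ as in \eqref{e:nu}.
\end{lemma}
\begin{proof}
Put $j=i+2$. Then $\alpha_j$ is joined to $\alpha_i$ and orthogonal to the rest of $I$. Take the constant term of $\varphi$ for $J=I\cup\{\alpha_j\}$. If $r=2$, take also its $\psi$-coefficient along the other root of $I$. This gives an $SL(3,\Q)$-invariant function $F$ with no generic Whittaker vectors.

Use matrix units with $e_{\alpha_i}=E_{12}$ and $e_{\alpha_j}=E_{23}$, and denote the coroots by $H_i,H_j$. Let the enveloping algebra act on the right by $(F\cdot X)(g)=\frac d{d\tau}F(e^{\tau X}g)|_{\tau=0}$. The element
\[
Q=E_{23}^2E_{12}+E_{13}E_{23}H_i-E_{13}^2E_{21}
\]
commutes with $SL(2)_{\alpha_i}$.

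Expand $F$ along the abelian group generated by $E_{13}$ and $E_{23}$. The constant term is killed by $Q$. Every other term is an $SL(2,\Q)_{\alpha_i}$-translate of one charged only on $E_{23}$. Such a term is killed by $E_{12}$, since there are no generic Whittaker vectors, and hence by $Q$. So $F\cdot Q=0$. By Zariski density of $SL(3,\Q)$, the two-sided ideal generated by $Q$ kills $F$, and therefore also $W=W_\psi$.

In indefinite type, the invariance under $E_{12}$ extends to the translates by (iii). The ideal needs only finitely many conjugates of $Q$. So the conclusion holds after translating by a sufficiently dominant element of the centre of $L_J$. By lemma~\ref{l:torus} this only rescales $W$.

We have $W\cdot E_{12}=cW$ with $c\ne0$, and $W\cdot E_{13}=W\cdot E_{23}=0$. Commuting gives
\begin{gather*}
W\cdot E_{32}^2E_{13}^2=2c^2W,\qquad W\cdot E_{32}^2E_{13}E_{23}=2c\,W\cdot H_j,\\
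W\cdot E_{32}^2E_{23}^2=2W\cdot(H_j+1)H_j .
\end{gather*}
Since $\Omega_i=(H_i-1)^2+4E_{12}E_{21}$, the equation $W\cdot E_{32}^2Q=0$ becomes
\[
W\cdot\Omega_i=W\cdot(H_i+2H_j-1)^2=\big(\chi(\alpha_i+2\alpha_j)-1\big)^2\,W .
\]
This eigenvalue does not depend on $\varphi$, so it is that of $\E_{s_0}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:3}}]
Suppose first that $n\ne9$, so that $\chi$ is defined on all of $I^\perp$. By lemmas~\ref{l:torus} and~\ref{l:cas}, each $W_\psi$ with $\psi\in\Psi(I)$ is $e^\chi$ times a combination of products of the functions $\sqrt{y_i}K_{\nu_i/2}(2\pi|t_i|y_i)$ and $\sqrt{y_i}I_{\nu_i/2}(2\pi|t_i|y_i)$.

Apply theorem~\ref{t:1} to $\Sigma=s_jI$, with $j=i+2$ and $(\alpha_i,S)>(\alpha_j,S)$. It shows that $\sum_{q\in\Q}W_\psi(s_jx_{\alpha_j}(q)g)$ converges absolutely. For real $g$ and integers $q\to\infty$, the variable $y_i$ grows linearly, the other variable is fixed, and $e^\chi$ behaves like a power of $q$. This excludes the exponentially growing solution. So $W_\psi$ is a fixed product of $K$-Bessel functions times a number $a(t)$.

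Restrict the constant term of $\varphi$ along $U_I$ to $SL(2)^Ie^Z$, for a large $Z\in I^\perp\cap\T$. If $r=2$, take a non-constant Fourier coefficient in one of the two variables. We obtain an $SL(2,\Z)$-invariant function $u(x_i+\mathrm iy_i)$, defined at least for $\frac14<y_i<4$.

The function $(\Omega_i-\nu_i^2)u$ is invariant and independent of $x_i$, so it is constant. Since $\nu_i\ne1$, subtracting a constant makes $u$ an eigenfunction. Its Fourier series extends it to a Maass form of moderate growth. Subtracting a multiple of the Eisenstein series makes it square-integrable. It is then zero, because $\nu_i>1$ gives a Laplace eigenvalue of the wrong sign.

So $a(t)$ depends on each $t_i$ as the coefficients of that Eisenstein series do, and it is determined up to one scalar. Subtracting a multiple of $\E_{s_0}$ from $\varphi$ therefore kills all $W_\psi$ with $\psi\in\Psi(I)$. By lemma~\ref{l:torus} this lowers the rank. Apply this for $r=2$ and then for $r=1$. What remains equals its constant term. By the argument for walls of the first kind it is invariant under every coroot, so it is constant. The three functions $1,\E_{3/2},\E_{5/2}$ are independent because their ranks differ.

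For $n=9$, the function $(\delta,H(g))$ is a homomorphism, trivial on $G(\Q)$ and on all unipotent subgroups. The same argument applies on each of its level sets. The scalars depend smoothly on the level by (ii).
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AGKLP} O.~Ahl\'en, H.~P.~A.~Gustafsson, A.~Kleinschmidt, B.~Liu and D.~Persson, \emph{Fourier coefficients attached to small automorphic representations of $SL_n(\A)$}, J. Number Theory 192 (2018), arXiv:1707.08937.
\bibitem{CGLLM} L.~Carbone, H.~Garland, K.-H.~Lee, D.~Liu and S.~D.~Miller, \emph{On the convergence of Kac--Moody Eisenstein series}, arXiv:2005.13636.
\bibitem{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem{CG} L.~Corwin and F.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications}, Cambridge, 1990.
\bibitem{FK} P.~Fleig and A.~Kleinschmidt, \emph{Eisenstein series for infinite-dimensional U-duality groups}, arXiv:1204.3043.
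\bibitem{FKP} P.~Fleig, A.~Kleinschmidt and D.~Persson, \emph{Fourier expansions of Kac--Moody Eisenstein series and degenerate Whittaker vectors}, Commun. Number Theory Phys. 8 (2014), arXiv:1312.3643.
\bibitem{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{On the automorphic theta representation for simply laced groups}, Israel J. Math. 100 (1997).
\bibitem{GGS} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017).
\bibitem{GGS2} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Whittaker supports for representations of reductive groups}, arXiv:1610.00284.
\bibitem{GGKPS1} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{A reduction principle for Fourier coefficients of automorphic forms}, Math. Z. 300 (2022), arXiv:1811.05966.
\bibitem{GGKPS2} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{Fourier coefficients of minimal and next-to-minimal automorphic representations of simply-laced groups}, Canad. J. Math. 74 (2022), arXiv:1908.08296.
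\bibitem{GMV} M.~B.~Green, S.~D.~Miller and P.~Vanhove, \emph{Small representations, string instantons, and Fourier modes of Eisenstein series}, J. Number Theory 146 (2015).
\bibitem{GKP} H.~P.~A.~Gustafsson, A.~Kleinschmidt and D.~Persson, \emph{Small automorphic representations and degenerate Whittaker vectors}, J. Number Theory 166 (2016), arXiv:1412.5625.
\bibitem{Ig} M.~V.~Ignatyev, \emph{Orthogonal subsets of root systems and the orbit method}, arXiv:1007.5220.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge, 1990.
\bibitem{KS} T.~Kobayashi and G.~Savin, \emph{Global uniqueness of small representations}, Math. Z. 281 (2015).
\bibitem{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.
\bibitem{Ma} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, EMS, 2018.
\bibitem{MS} S.~D.~Miller and S.~Sahi, \emph{Fourier coefficients of automorphic forms, character variety orbits, and small representations}, J. Number Theory 132 (2012), arXiv:1202.0210.
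\bibitem{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge, 1995.
\bibitem{Mo} C.~C.~Moore, \emph{Decomposition of unitary representations defined by discrete subgroups of nilpotent groups}, Ann. of Math. 82 (1965).
\bibitem{Pa} A.~N.~Panov, \emph{Involutions in $S_n$ and associated coadjoint orbits}, arXiv:0801.3022.
\end{thebibliography}}

\end{document}
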